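\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex1}[Thm]{Example}
\newtheorem{Rem1}[Thm]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\lc}[1]{{}^{\wedge}#1}

\title[Fractional Brauer configurations and cancellative bases]{Fractional Brauer configuration algebras\\ and cancellative bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Li and Liu introduced fractional Brauer configuration algebras. They proved that, over an algebraically closed field, the finite-dimensional indecomposable representation-finite ones in type S are exactly the basic indecomposable standard representation-finite self-injective algebras other than the field itself. We give a short proof of this theorem. We first characterize type S, over any field, by self-injectivity and the existence of a multiplicative basis with cancellation. For a representation-finite self-injective algebra, a dimension count then shows that such a basis forces standardness, and a comparison of graded modules gives the converse. The two structure theorems on which the original proof rests, due to Bretscher and Gabriel and to Mart\'inez-Villa and de la Pe\~na, are not used.
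\end{abstract}

\maketitle

\section{Introduction}

In \cite{LL}, Li and Liu extended the Brauer configuration algebras of Green and Schroll \cite{GS} to fractional Brauer configuration algebras, and singled out those in type S (abbr.\ $f_s$-BCAs). Call a basic indecomposable representation-finite self-injective algebra over an algebraically closed field $k$ an RFS algebra if it is not isomorphic to $k$. The main theorem of \cite{LL} (Theorem 7.14 there) says that the standard RFS algebras are precisely the finite-dimensional indecomposable representation-finite $f_s$-BCAs.

\medskip
{\it Our aim is to give a short proof of this theorem in which each of the two classes is recognized by the same kind of basis.}

\medskip
The proof in \cite{LL} passes through presentations by Gabriel quivers and admissible relations. For one inclusion it determines such a presentation of an $f_s$-BCA and applies the standardness criterion of Mart\'inez-Villa and de la Pe\~na \cite[Corollary 3.9]{MP}. For the other it starts from the presentation of the standard form due to Bretscher and Gabriel \cite[Theorem 3.1]{BrG}, and verifies the axioms of a configuration by lifting stable contours to the universal cover. We work instead with \emph{cancellative bases}. These are bases in which a nonzero product of basis elements is a basis element, and is such that either factor determines the other (see Definition \ref{cancellative}).

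Our first step is combinatorial and valid over any field. The axiom of type S says that certain sets of paths are equal or disjoint, and these sets index a cancellative basis. Conversely, given a self-injective algebra with such a basis, the factorizations of the socle elements are the angles of a configuration. We admit all factorizations, not only those into arrows of the Gabriel quiver. Rotation of angles is then defined by cancellation alone, and Loewy length two is not a special case.

Our second step shows that an RFS algebra with a cancellative basis is standard. We compute the rank of multiplication by a basis element twice, in the algebra and in its standard form. The ranks agree, so no nonzero product of basis elements can vanish in the standard form.

Our third step is the converse. A standard algebra is graded, and replacing its nonzero structure constants by $1$ gives an algebra with a cancellative basis. The two algebras have the same graded modules, hence the same Auslander--Reiten quiver. By the second step the new algebra is standard too, so the two are isomorphic.

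Thus we prove the following statements, which together give the theorem of Li and Liu (see Theorem \ref{main}).
\begin{itemize}
\item[(1)] The finite-dimensional $f_s$-BCAs are the self-injective algebras without simple blocks which have a cancellative basis (see Propositions \ref{E-to-S} and \ref{S-to-E}).
\item[(2)] An RFS algebra is standard if and only if it has a cancellative basis (see Propositions \ref{basis-to-standard} and \ref{standard-to-basis}).
\end{itemize}
No result of \cite{LL} is assumed. We quote three general facts about representation-finite algebras, stated as Theorems \ref{BG}, \ref{Gab} and \ref{directing}. None of them concerns bases or gives a criterion for standardness, and the first belongs to the foundations \cite{BG} on which \cite{BrG}, \cite{MP} and \cite{LL} all build.

Several ingredients are due to others. The basis and the Frobenius form of an $f_s$-BCA, and the idea of rotating paths in the socle, come from \cite{LL}. Cancellation is one of the axioms of the ray categories of Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS}. Statement (2) can be extracted from that work, or from \cite{BrG} and \cite{MP}, so what we contribute here is its proof. Lemma \ref{Jans} is an argument of Jans \cite{J}. Normalizing structure constants one vertex at a time goes back to Bongartz \cite{Bo1} for quivers without oriented cycles. In \cite[Section 8]{BGRS} oriented cycles are handled by Roiter's vanishing theorem (see also the survey \cite{Bo2}); our third step takes its place. The directedness of graded modules over a standard algebra is also exploited by Enomoto \cite{En}, for another purpose.

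Section 2 contains the definitions and the quoted results. In Section 3 we prove (1), and in Section 4 we prove (2) and the main theorem.

\section{A quick review on fractional Brauer configurations and standard algebras}

Let $k$ be a field, and let all categories and functors be $k$-linear. Paths and morphisms are composed from right to left. A category $\Lambda$ is \emph{locally bounded} if its objects are pairwise non-isomorphic, each $\Lambda(a,a)$ is local, and $\bigoplus_b\Lambda(a,b)$ and $\bigoplus_b\Lambda(b,a)$ are finite-dimensional for each $a$. We always require the residue field of $\Lambda(a,a)$ to be $k$. A \emph{finite category} is a locally bounded category with finitely many objects. Modules are finite-dimensional contravariant functors to vector spaces, $P_a=\Lambda(-,a)$, and $D$ is the $k$-duality.

The modules over a finite category $\Lambda$ are the left modules over the algebra $(\bigoplus_{a,b}\Lambda(a,b))^{op}$. If $k$ is algebraically closed, every basic finite-dimensional algebra arises in this way. We use the same terminology for a category and its algebra.

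\subsection{Fractional Brauer configurations}
The definitions in this subsection are those of \cite[Sections 3--5]{LL}, written in terms of paths.

Let $G=\langle g\rangle$ be infinite cyclic. Consider a $G$-set $E$, whose elements are called angles, two partitions $P$ and $L$ of $E$, and a function $d:E\to\Z_{>0}$. Write $P(e)$ and $L(e)$ for the classes containing $e$, and put $\sigma(e)=g^{d(e)}\cdot e$. Assume that for all $e,h\in E$:
\begin{itemize}
\item[$(f1)$] $P(e)$ is finite and contains $L(e)$;
\item[$(f2)$] $P(g\cdot e)$ depends only on $L(e)$;
\item[$(f3)$] $d(g\cdot e)=d(e)$;
\item[$(f4)$] $P(e)=P(h)\iff P(\sigma e)=P(\sigma h)$;
\item[$(f5)$] $L(e)=L(h)\iff L(\sigma e)=L(\sigma h)$.
\end{itemize}
The quiver $Q_E$ has the classes $P(e)$ as vertices and the classes $L(e):P(e)\to P(g\cdot e)$ as arrows. By $(f3)$, $\sigma$ is a bijection commuting with $g$, so by $(f4)$ and $(f5)$ it induces an automorphism $\sigma$ of $Q_E$. Put
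$$L_n(e)=L(g^{n-1}\cdot e)\cdots L(g\cdot e)L(e),$$
where $L_0(e)$ is the trivial path at $P(e)$. We call $L_{d(e)}(e)$ the \emph{full path} of $e$.

A \emph{standard sequence} is a pair $p=(e,n)$ with $0\le n\le d(e)$; it stands for $(g^{n-1}\cdot e,\dots,e)$. Its path is $L(p)=L_n(e)$, and its two complements are
$$\lc{p}=(g^n\cdot e,\ d(e)-n),\qquad p^{\wedge}=(g^{n-d(e)}\cdot e,\ d(e)-n).$$
Complements of sets are taken elementwise. We write $[\mathcal X]$ for the set of standard sequences having the same path as some member of $\mathcal X$.

\begin{Def}
The data $E=(E,P,L,d)$ form a \emph{fractional Brauer configuration} (abbr.\ f-BC) if in addition
\begin{itemize}
\item[$(f6)$] no full path is a proper subpath of a full path.
\end{itemize}
An f-BC is \emph{of type S} (abbr.\ $f_s$-BC) if
\begin{itemize}
\item[$(f7)$] $L(p)=L(q)$ implies $[[\lc{p}]^{\wedge}]=[[\lc{q}]^{\wedge}]$ or $[\lc{[p^{\wedge}]}]=[\lc{[q^{\wedge}]}]$.
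\end{itemize}
\end{Def}

\begin{Def}
For an f-BC $E$, let $\Lambda_E=kQ_E/I_E$, where $I_E$ is generated by
\begin{itemize}
\item[$(fR1)$] the differences $L_{d(e)-m}(e)-L_{d(h)-m}(h)$, where $P(e)=P(h)$ and the full paths of $e$ and $h$ have the same last $m\ge0$ arrows;
\item[$(fR2)$] the paths $L(e_n)\cdots L(e_1)$ with $n>1$ and $\bigcap_{i=1}^n g^{n-i}\cdot L(e_i)=\emptyset$;
\item[$(fR3)$] the paths $L_n(e)$ with $n>d(e)$.
\end{itemize}
If $E$ is of type S, the algebra $A_E=(\bigoplus_{a,b}\Lambda_E(a,b))^{op}$ is called an $f_s$-BCA.
\end{Def}

\subsection{Standard algebras and graded modules}\label{review}
In this subsection $k$ is algebraically closed. Let $\Lambda$ be a connected representation-finite finite category. Let $\I=\ind\Lambda$ be a full subcategory of representatives of the indecomposable modules, chosen to contain the $P_a$. We identify $\Lambda$ with its full subcategory on the $P_a$. One calls $\Lambda$ \emph{standard} if $\I$ is isomorphic to the mesh category $k(\Gamma_\Lambda)$ of the Auslander--Reiten quiver $\Gamma_\Lambda$.

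The radical $\R$ of $\I$ is nilpotent. Put $\gr\I=\bigoplus_n\R^n/\R^{n+1}$. For a nonzero morphism $f$ of $\I$, let $\deg f$ be the largest $n$ with $f\in\R^n$, and let $\ol f$ be the class of $f$ in $\R^n/\R^{n+1}$. Thus
\begin{equation}\label{product}
\ol f\,\ol h\neq0\quad\Longrightarrow\quad fh\neq0\ \text{ and }\ \ol f\,\ol h=\ol{fh}.
\end{equation}
The \emph{standard form} $\ol\Lambda$ is the full subcategory of $\gr\I$ on the $P_a$. Each $X\in\I$ defines a $\ol\Lambda$-module $\ol X=\gr\I(-,X)|_{\ol\Lambda}$, which has the same dimension vector as $X$.

\begin{Thm}[{\cite[Sections 2 and 5.1]{BG}}]\label{BG}
The category $\gr\I$ is isomorphic to $k(\Gamma_\Lambda)$, and $X\mapsto\ol X$ is an equivalence from $\gr\I$ to $\ind\ol\Lambda$.
\end{Thm}

Next let $\Lambda$ be any finite category with a grading $\Lambda(a,b)=\bigoplus_{n\ge0}\Lambda(a,b)_n$ whose part of degree zero is spanned by the identities. Its \emph{graded cover} $C$ is the locally bounded category with objects $(a,i)$, $i\in\Z$, and
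$$C((a,i),(b,j))=\Lambda(a,b)_{j-i}.$$
The group $\Z$ acts on $C$ by shifting the \emph{level} $i$. The $C$-modules are the graded $\Lambda$-modules, and forgetting the grading sends $M$ to $a\mapsto\bigoplus_iM(a,i)$.

\begin{Thm}[{\cite[3.5 and 3.6]{G}}; see also \cite{GG}]\label{Gab}
Forgetting the grading preserves indecomposability. Two indecomposable $C$-modules become isomorphic only if one is isomorphic to a shift of the other. If there are finitely many indecomposable $C$-modules up to isomorphism and shift, then $\Lambda$ is representation-finite and $\Gamma_\Lambda\cong\Gamma_C/\Z$ as translation quivers.
\end{Thm}

In the last case these quivers have no multiple arrows. Finally, an indecomposable module is \emph{directing} if it lies on no cycle of nonzero non-isomorphisms between indecomposable modules.

\begin{Thm}[{\cite[Proposition IX.3.1]{ASS}}]\label{directing}
Over a finite category, a directing module is isomorphic to every indecomposable module with the same dimension vector.
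\end{Thm}

\section{Fractional Brauer configurations of type S and cancellative bases}

In this section the field $k$ is arbitrary.

\begin{Def}\label{cancellative}
Let $\Lambda$ be a locally bounded category, and let $S$ be the union of bases $S(a,b)$ of the spaces $\Lambda(a,b)$. We call $S$ a \emph{cancellative basis} if
\begin{itemize}
\item[$(B1)$] $S$ contains the identities, and the set $S^+$ of its other elements spans $\rad\Lambda$;
\item[$(B2)$] every nonzero composite of elements of $S$ lies in $S$;
\item[$(B3)$] for $s,t,t'\in S$, each of $st=st'\neq0$ and $ts=t's\neq0$ implies $t=t'$.
\end{itemize}
\end{Def}

\subsection{The basis of a configuration}
Let $E$ be an f-BC. For a path $v$ of $Q_E$, put
$$U(v)=\{u\mid uv\text{ is a full path}\}.$$

\begin{Lem}\label{translation}
\begin{itemize}
\item[(1)] For paths $u$ and $v$, $uv$ is a full path if and only if $\sigma(v)u$ is a full path.
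\item[(2)] $E$ is of type S if and only if any two sets $U(v)$ and $U(v')$ are equal or disjoint.
\item[(3)] The relations $(fR1)$ are the differences $v-v'$ with $U(v)\cap U(v')\neq\emptyset$. The relations $(fR2)$ and $(fR3)$ together are the paths $v$ with $U(v)=\emptyset$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) If $v$ has length $n$, then $uv$ is the full path of $e$ exactly when $\sigma(v)u$ is the full path of $g^n\cdot e$.

(2) The factorizations of full paths into two factors are the products $L(\lc r)L(r)$, and also the products $L(r)L(r^\wedge)$, where $r$ runs over the standard sequences. Let $u=L(\lc p)$ and $w=L(p^\wedge)$, so that $u=\sigma(w)$. Then $[[\lc p]^\wedge]$ consists of the standard sequences with path in $\{v'\mid uv'\text{ is full}\}$, and $[\lc{[p^\wedge]}]$ of those with path in $\{v'\mid v'w\text{ is full}\}$. These two sets of paths coincide by (1). Hence either alternative in $(f7)$ says the following: if $uv$ and $u'v$ are full, then $uv'$ is full exactly when $u'v'$ is. This is the stated condition.

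(3) By $(f4)$, two full paths have the same source if and only if they have the same target. This gives the first assertion. An angle $h$ lies in $\bigcap_i g^{n-i}\cdot L(e_i)$ exactly when $L(e_n)\cdots L(e_1)=L_n(g^{1-n}\cdot h)$. So $(fR2)$ consists of the paths which are not of the form $L_n(e)$, and for these $U$ is empty. Finally $U(L_n(e))$ is nonempty if $n\le d(e)$, and is empty by $(f6)$ if $n>d(e)$.
\end{proof}

\begin{Prop}\label{E-to-S}
Let $E$ be an $f_s$-BC. Call paths $v$ and $v'$ equivalent if $U(v)=U(v')\neq\emptyset$.
\begin{itemize}
\item[(1)] $\Lambda_E$ is locally bounded and has no simple block. The equivalence classes of the paths $v$ with $U(v)\neq\emptyset$ form a cancellative basis $S$ of $\Lambda_E$.
\item[(2)] $\Lambda_E(-,\sigma a)\cong D\Lambda_E(a,-)$ for each vertex $a$. In particular, $A_E$ is self-injective if it is finite-dimensional.
\end{itemize}
\end{Prop}

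\begin{proof}
(1) By the definition of $U$ and Lemma \ref{translation}(1),
\begin{equation}\label{residual}
U(wv)=\{u\mid uw\in U(v)\},\qquad U(vw)=\{u\mid\sigma(w)u\in U(v)\}.
\end{equation}
By Lemma \ref{translation}(2) and (3), the generators of $I_E$ are the paths with $U(v)=\emptyset$ and the differences of equivalent paths. By \eqref{residual}, their linear span is already an ideal. Hence $S$ is a basis and satisfies $(B2)$. If $wv$ and $wv'$ are equivalent, or if $vw$ and $v'w$ are, then \eqref{residual} gives a common element of $U(v)$ and $U(v')$. So $v$ and $v'$ are equivalent, which proves $(B3)$.

A nonzero path starting or ending at $a$ has the form $L_n(e)$ or $L_n(g^{-n}\cdot e)$ with $e\in a$ and $n\le d(e)$, so there are finitely many such paths. By $(f6)$, a trivial path is equivalent only to itself. It follows that $\Lambda_E$ is locally bounded and that the classes of nontrivial paths span its radical. Every vertex is the source of an arrow and every arrow is nonzero, so no block is simple.

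(2) A path $v$ is full exactly when $U(v)$ contains a trivial path. Hence there is a linear form $\epsilon$ on $\Lambda_E(a,\sigma a)$ with value $1$ on full paths and $0$ on all other paths. Consider the pairing
$$\Lambda_E(b,\sigma a)\times\Lambda_E(a,b)\to k,\qquad(u,v)\mapsto\epsilon(uv),$$
which is natural in $b$. If $uv$ and $uv'$ are full, then $v$ and $v'$ are equivalent. If $uv$ and $u'v$ are full, then $\sigma(v)\in U(u)\cap U(u')$, so $u$ and $u'$ are equivalent. Moreover, every nonzero $v$ has a partner $u$ with $uv$ full, and by Lemma \ref{translation}(1) every nonzero $u$ has such a partner $v$. So the matrix of the pairing with respect to $S$ is a permutation matrix.
\end{proof}

\begin{Rem1}
The set $E$ may be infinite here, so (2) recovers the Frobenius property \cite[Theorem 4.21]{LL}. Suppose moreover that all classes of $L$ are singletons (type MS). Then $L(h)L(e)\neq0$ forces $h=g\cdot e$. Choosing among the arrows a basis of $\rad\Lambda_E/\rad^2\Lambda_E$ therefore gives a special multiserial presentation, as in \cite[Proposition 6.6]{LL}.
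\end{Rem1}

\subsection{The configuration of a basis}

\begin{Prop}\label{S-to-E}
Let $\Lambda$ be a self-injective finite category without simple blocks, and let $S$ be a cancellative basis of $\Lambda$. Then $\Lambda\cong\Lambda_E$ for a finite $f_s$-BC $E$.
\end{Prop}

\begin{proof}
{\it Step 1: Complements.}
The functors $\Lambda(a,-)$ are indecomposable, injective and pairwise non-isomorphic, so their socles are simple and pairwise non-isomorphic. Given $s\in S(a,b)$, compose it on the left with elements of $S^+$ for as long as the result stays nonzero. We reach an element of $S$ in the socle of $\Lambda(a,-)$. There is only one such element, say $\omega_a:a\to\nu a$, and $\nu$ is a permutation of the objects. Since no block is simple, $\omega_a\in S^+$.

By $(B3)$, each $s\in S(a,b)$ thus has a unique complement $s^*\in S(b,\nu a)$ with $s^*s=\omega_a$. The target of $s^*$ determines $a$, and then $s^*$ determines $s$ by $(B3)$. So $s\mapsto s^*$ is a permutation of the finite set $S$. Put $\theta(s)=s^{**}\in S(\nu a,\nu b)$. Since $\theta(1_a)=\omega_a^*=1_{\nu a}$, the map $\theta$ permutes $S^+$.

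\medskip
{\it Step 2: The configuration.}
Let $E$ be the set of words $e=(s_n,\dots,s_1)$ in $S^+$, with $n\ge1$, whose composite is one of the $\omega_a$. It is finite because $\rad\Lambda$ is nilpotent. For such a word $s_n\cdots s_2=s_1^*$, an empty composite being an identity. Hence
$$g\cdot e=(\theta(s_1),s_n,\dots,s_2)$$
is again in $E$. This map is injective, so it defines an action of $G$. Let $d(e)=n$. Let $P$ group the words according to the source of $s_1$, and let $L$ group them according to $s_1$.

Conditions $(f1)$ and $(f3)$ are clear, and $(f2)$ holds because $g\cdot e$ starts at the target of $s_1$. Since $\sigma(e)=(\theta(s_n),\dots,\theta(s_1))$, conditions $(f4)$ and $(f5)$ express the injectivity of $\nu$ and $\theta$.

Every $s\in S^+$ occurs as $s_1$ in a word of $E$, namely in $(s^*,s)$ or in $(s)$. So the vertices of $Q_E$ are the objects of $\Lambda$, the arrows are the elements of $S^+$, and the full path of $e$ is the word $e$ itself. Let $\varphi:kQ_E\to\Lambda$ be the functor given by composition.

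For $(f6)$, suppose that $uev$ and $e$ are full, say $\varphi(u)\omega_b\varphi(v)=\omega_a$. The radical annihilates $\omega_b$ from the left, so $u$ is trivial. Comparing targets gives $a=b$. Then $\varphi(v)=1_a$ by $(B3)$, so $v$ is trivial.

\medskip
{\it Step 3: Type S and the isomorphism.}
A path $uv$ is full if and only if $\varphi(v)\neq0$ and $\varphi(u)=\varphi(v)^*$. So $U(v)$ is nonempty exactly when $\varphi(v)\neq0$. Two nonempty sets $U(v)$ and $U(v')$ are equal if $\varphi(v)=\varphi(v')$, and are disjoint otherwise. By Lemma \ref{translation}, $E$ is of type S and $\varphi$ vanishes on $I_E$. The induced functor $\Lambda_E\to\Lambda$ maps the basis of Proposition \ref{E-to-S} bijectively onto $S$.
\end{proof}

\section{Cancellative bases and representation-finite self-injective algebras}

From now on $k$ is algebraically closed, and $\Lambda$ is a connected self-injective representation-finite finite category. We use the notation of Subsection \ref{review}.

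\subsection{A cancellative basis forces standardness}

\begin{Lem}\label{Jans}
\begin{itemize}
\item[(1)] Each homogeneous component $\ol\Lambda(a,b)_n$ has dimension at most one.
\item[(2)] If $S$ is a cancellative basis of $\Lambda$, then the elements $\ol s$, $s\in S$, form a basis of $\ol\Lambda$.
\end{itemize}
\end{Lem}

\begin{proof}
An ideal $J$ of $\Lambda$ is the annihilator of $\Lambda/J$, hence an intersection of annihilators of indecomposable modules. So $\Lambda$ has finitely many ideals. Suppose that $V\subseteq\Lambda(a,b)$ is a subspace with
$$V\cap J=0,\qquad(\rad\Lambda)V+V(\rad\Lambda)\subseteq J.$$
Distinct subspaces $W$ of $V$ then give distinct ideals $J+W$. As $k$ is infinite, $\dim V\le1$.

For (1), take for $J$ the restriction of $\R^{n+1}$ to $\Lambda$, and for $V$ a complement of $J(a,b)$ in $\R^n(P_a,P_b)$.

For (2), let $s\neq t$ in $S(a,b)$. Let $J$ be spanned by the products $usv$ and $utv$, where $u,v\in S$ are not both identities. This ideal is spanned by a subset of $S$. Taking $V=ks+kt$ shows that $s$ or $t$ is one of these products; say $t$ is. The equality $t=utv$ would give $\deg t>\deg t$. So $t=usv$ and $\deg t>\deg s$. Thus the elements of $S(a,b)$ have distinct degrees, and their classes are linearly independent. They form a basis because $\dim\ol\Lambda(a,b)=\dim\Lambda(a,b)$.
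\end{proof}

\begin{Lem}\label{rank}
For every nonzero morphism $f:P_a\to P_b$, the images of $f$ and of $\ol f:\ol{P_a}\to\ol{P_b}$ have the same dimension.
\end{Lem}

\begin{proof}
The image $M$ of $f$ has simple top, so we may take $M\in\I$. Write $f=\iota\pi$ with $\pi:P_a\to M$ surjective and $\iota:M\to P_b$ injective.

We claim that $\ol\pi$ is surjective. Let $q:M\to T$ be the projection onto the top. The simple $\ol\Lambda$-modules are the $\ol{T'}$ with $T'$ simple, and $\dim\Hom(\ol M,\ol{T'})=\dim\Hom(M,T')$ by Theorem \ref{BG}. So $\ol q$ is, up to a scalar, the only nonzero map from $\ol M$ to a simple module, and it suffices to show that $\ol q\,\ol\pi\neq0$.

Since $\ol T$ is concentrated at $a$, some homogeneous element $\ol x$ of $\ol M(a)$ satisfies $\ol q\,\ol x\neq0$. Here $x$ is a morphism $P_a\to M$, and $qx\neq0$. As $P_a$ is projective, $x=\lambda\pi+\pi r$ with $\lambda\in k$ and $r\in\R(P_a,P_a)$. We have $q\pi r=0$, so $\lambda\neq0$. Since $\pi r\in\R^{\deg\pi+1}$, we get $\ol x=\lambda\ol\pi$, and the claim follows.

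The claim shows that a surjection from an indecomposable projective module gives an epimorphism in $\gr\I$. Now $P_b$ is injective, so $D\iota$ is such a surjection over $\Lambda^{op}$. Therefore $\ol\iota$ is a monomorphism in $\gr\I$, and hence an injective map $\ol M\to\ol{P_b}$. It follows that $\ol\iota\,\ol\pi\neq0$, so $\ol f=\ol\iota\,\ol\pi$ by \eqref{product}. Its image has dimension $\dim\ol M=\dim M$.
\end{proof}

\begin{Prop}\label{basis-to-standard}
If $\Lambda$ has a cancellative basis $S$, then $\Lambda$ is standard.
\end{Prop}

\begin{proof}
Fix $s\in S(a,b)$, and let $t$ run over the elements of $S$ with target $a$. The image of $s:P_a\to P_b$ is spanned by the nonzero products $st$. By $(B2)$ and $(B3)$, these are distinct elements of $S$. By Lemma \ref{Jans}(2), the image of $\ol s$ is spanned by the nonzero products $\ol s\,\ol t$. So Lemma \ref{rank} gives
$$\#\{t\mid st\neq0\}=\dim\operatorname{Im}s=\dim\operatorname{Im}\ol s\le\#\{t\mid\ol s\,\ol t\neq0\}.$$
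By \eqref{product}, the set on the right is contained in the set on the left, so the two are equal. Hence $\ol s\,\ol t=\ol{st}$ if $st\neq0$, and $\ol s\,\ol t=0$ otherwise. Thus $s\mapsto\ol s$ extends linearly to an isomorphism $\Lambda\cong\ol\Lambda$. By Theorem \ref{BG}, $\ind\Lambda\cong\ind\ol\Lambda\cong k(\Gamma_\Lambda)$.
\end{proof}

\subsection{A standard algebra has a cancellative basis}

\begin{Prop}\label{standard-to-basis}
If $\Lambda$ is standard, then it has a cancellative basis.
\end{Prop}

\begin{proof}
The mesh relations are homogeneous. So path length in $k(\Gamma_\Lambda)$ gives a grading of $\I$ with $\R^n=\bigoplus_{m\ge n}\I_m$. It restricts to a grading of $\Lambda$, and $\dim\Lambda(a,b)_n\le1$ by Lemma \ref{Jans}(1).

Define a graded category $\Lambda'$ with the same objects as $\Lambda$. It has one basis element $s(a,b,n):a\to b$ of degree $n$ for each nonzero $\Lambda(a,b)_n$, and
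$$s(b,c,m)\,s(a,b,n)=\begin{cases}s(a,c,m+n),&\text{if }\Lambda(b,c)_m\,\Lambda(a,b)_n\neq0;\\0,&\text{otherwise.}\end{cases}$$
This composition is associative: with either bracketing, a triple product is nonzero exactly when the product of the three corresponding components of $\Lambda$ is nonzero. So $\Lambda'$ is a connected finite category. Its basis is cancellative, because a basis element is determined by its source, target and degree. We shall prove that $\Lambda\cong\Lambda'$. Let $C$ and $C'$ be the graded covers of $\Lambda$ and $\Lambda'$.

\medskip
{\it Step 1: Indecomposable $C$-modules are determined by their dimension vectors.}
For $X\in\I$ and $j\in\Z$, define a $C$-module $X_j$ by $X_j(a,i)=\I(P_a,X)_{j-i}$. Forgetting the grading returns $X$. By Theorem \ref{Gab}, the $X_j$ are all the indecomposable $C$-modules up to isomorphism, so there are finitely many up to shift.

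A morphism $X_j\to Y_l$ is a morphism $X\to Y$ which raises degrees by $l-j$, that is, an element of $\I(X,Y)_{l-j}$. If it is nonzero and not invertible, then $l>j$. Hence every indecomposable $C$-module is directing. Any two $C$-modules are supported on a finite interval of levels, and the $C$-modules supported there are the modules over a finite full subcategory. So Theorem \ref{directing} applies.

\medskip
{\it Step 2: There is an isomorphism $C\cong C'$ fixing the objects.}
Each $C(x,y)$ has dimension at most one, and nonzero morphisms between distinct objects strictly raise the level. We must choose a generator $\beta(x,y)$ of each nonzero $C(x,y)$, with $\beta(x,x)=1_x$, so that every nonzero composite of chosen generators is a chosen generator.

List the objects level by level, taking the levels in the order $0,1,-1,2,-2,\dots$. Suppose that the choice has been made on the full subcategory $B$ of the objects preceding $z$. This subcategory contains every object whose level lies strictly between two levels occurring in $B$. So $B$-modules extend by zero to $C$-modules, and by Step 1 indecomposable $B$-modules are determined by their dimension vectors.

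Assume first that no object of $B$ has higher level than $z$. Then $C(z,x)=0$ for all $x\in B$. Let $M=C(-,z)|_B$. Define $M'$ by putting $M'(x)=k$ if $M(x)\neq0$ and $M'(x)=0$ otherwise, and by letting $\beta(x,y)$ act as $1$ if it acts nontrivially on $M$ and as $0$ otherwise. This is a $B$-module, since a composite of generators acts nontrivially on $M$ exactly when both factors do, and it is then itself a generator.

Join $x$ and $y$ in the support of $M$ when $\beta(x,y)$ acts nontrivially. Both $M$ and $M'$ are direct sums indexed by the connected components of this graph. Each summand is indecomposable, because an endomorphism is given by scalars which agree along the edges. Corresponding summands have the same dimension vector, so there is an isomorphism $M'\to M$. Take for $\beta(x,z)$ the image of $1\in M'(x)$. Then $\beta(y,z)\beta(x,y)$ is $\beta(x,z)$ or $0$, as required.

In the remaining case no object of $B$ has lower level than $z$. We argue in the same way with the covariant functor $C(z,-)|_B$. By duality, indecomposable covariant functors are also determined by their dimension vectors.

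\medskip
{\it Step 3: $\Lambda\cong\Lambda'$.}
The isomorphism of Step 2 need not commute with the shift. However, it induces an isomorphism $\Gamma_C\cong\Gamma_{C'}$ which preserves dimension vectors. The shift acts on dimension vectors in the same way on both sides, so by Step 1 this isomorphism of translation quivers does commute with the shift. By Theorem \ref{Gab}, $\Lambda'$ is representation-finite and
$$\Gamma_{\Lambda'}\cong\Gamma_{C'}/\Z\cong\Gamma_C/\Z\cong\Gamma_\Lambda.$$
In particular the projective and the injective vertices of $\Gamma_{\Lambda'}$ coincide, so $\Lambda'$ is self-injective. Proposition \ref{basis-to-standard} now shows that $\Lambda'$ is standard. Therefore
$$\ind\Lambda'\cong k(\Gamma_{\Lambda'})\cong k(\Gamma_\Lambda)\cong\ind\Lambda.$$
Taking finite direct sums gives an equivalence of module categories. Its restriction to the indecomposable projective modules gives $\Lambda'\cong\Lambda$.
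\end{proof}

\subsection{The theorem of Li and Liu}

\begin{Thm}\label{main}
For a finite-dimensional algebra $A$ over an algebraically closed field $k$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ is a standard RFS algebra;
\item[(2)] $A$ is an RFS algebra with a cancellative basis;
\item[(3)] $A$ is isomorphic to an indecomposable representation-finite $f_s$-BCA.
\end{itemize}
\end{Thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Propositions \ref{basis-to-standard} and \ref{standard-to-basis}. An RFS algebra has no simple block, so (2) implies (3) by Proposition \ref{S-to-E}. By Proposition \ref{E-to-S}, a finite-dimensional $f_s$-BCA is basic and self-injective, is not isomorphic to $k$, and has a cancellative basis. So (3) implies (2).
\end{proof}

We end with an example which shows the role of $(B3)$.

\begin{Ex1}
Consider the quiver with arrows $\alpha:y\to x$ and $\beta:x\to y$ and a loop $\gamma$ at $y$. The two RFS algebras of Riedtmann on this quiver (see \cite[Section 2.1]{Bo2}) are given by the relations
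$$\Lambda_0:\ \beta\alpha=\gamma^2,\ \alpha\beta=0;\qquad\qquad\Lambda_1:\ \beta\alpha=\gamma^2,\ \alpha\beta=\alpha\gamma\beta,\ \gamma^4=0.$$
In both algebras the paths
$$1_x,\ 1_y,\ \alpha,\ \beta,\ \gamma,\ \gamma^2,\ \alpha\gamma,\ \gamma\beta,\ \gamma^3,\ \alpha\gamma\beta$$
form a basis satisfying $(B1)$ and $(B2)$. In $\Lambda_0$ this basis is cancellative, so $\Lambda_0$ is standard and is an $f_s$-BCA. In $\Lambda_1$ the equality $\alpha\cdot\beta=\alpha\cdot\gamma\beta\neq0$ violates $(B3)$, and $\Lambda_1$ is known to be nonstandard in characteristic two. Thus cancellation cannot be omitted from Theorem \ref{main}(2).
\end{Ex1}

\end{document}
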